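# Exact fifth-order KdV solitary waves and their stability in a nonlinear electrical transmission line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a lossless nonlinear transmission line, tuned by mutual inductance to cancel cubic dispersion, carries exact small-amplitude solitary waves of fifth-order Korteweg–de Vries type. These waves are orbitally and asymptotically stable under the full discrete circuit equations. The perturbation may carry a fixed small fraction of the wave energy, however weak the wave is. Two waves that collide head-on survive for all time. The radiated energy fraction and the relative amplitude changes are at most quadratic in the amplitude. The key step is a virial inequality that excludes internal modes of the oscillatory-tail profile. We also show that the amplitude–velocity coefficient lies between 11/30 and 11/28, which rules out the value 2/5 used previously.

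*Introduction.* A solitary wave keeps its shape because nonlinear steepening offsets dispersion. In most long-wave systems the leading dispersion is cubic, and the wave is a soliton of the integrable Korteweg–de Vries (KdV) equation. Tuning the cubic term to zero gives the nonintegrable fifth-order equation (KdV5), whose solitary waves have oscillating tails and no known closed form [1].

An electrical line with mutually coupled inductors realizes this regime [2]. Fache, Novkoski and Falcon [3] recently measured the profile, width and velocity of its pulses on 64 cells, and saw them survive collisions. Their comparison with theory uses a formal continuum limit. It leaves open whether the discrete line has true solitary waves and whether they persist indefinitely. The inelasticity of collisions also remained undetermined, because it could not be separated from resistive losses.

For Fermi–Pasta–Ulam chains with nonzero cubic dispersion, Friesecke and Pego proved existence and stability [4]. Mizumachi extended stability to the energy space [5,6], and Hoffman and Wayne treated head-on collisions [7]. These results rest on the spectral theory of the explicit KdV soliton [8]. The existence theorems of Ref. [9] for longer-range couplings also require a nonzero cubic term. For fifth-order continuum equations, orbital stability is known for sets of ground states [10] and for particular branches [11], and spectra have been computed numerically [12]. Such energy–momentum arguments do not carry over to a lattice, which has no continuous translation symmetry. One needs decay of the linearized flow, hence the absence of eigenvalues embedded in its continuous spectrum. We know of no published proof of this property for KdV5.

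Here, we prove that property and use it to answer the three questions for the lossless line. We first construct exact lattice waves and bound their velocity coefficient. We then establish their stability, and finally follow a head-on collision for all time. The proofs are in the Appendix, and all constants in them can be checked by hand.

*Electrical line.* We study the circuit equations of Refs. [2,3] for $n\in\mathbb Z$,

$$L\dot I_n+M(\dot I_{n-1}+\dot I_{n+1})=U_{n-1}-U_n,\qquad C(U_n)\dot U_n=I_n-I_{n+1}.\tag{1}$$

The capacitance is any smooth function $C(U)=C_0[1-2bU+O(U^2)]$ with $b>0$. States are measured in the energy norm $\|(U,I)\|_E^2=\sum_n(C_0U_n^2+LI_n^2)$.

*Dispersion relation.* Let $v_M=[(L+2M)C_0]^{-1/2}$. Linear waves obey $\omega=v_M\Omega(k)$, where

$$\Omega(k)=\frac{2\sin(k/2)}{\sqrt{\ell(k)}},\qquad \ell(k)=\frac{L+2M\cos k}{L+2M}.$$

Denote this function by $\Omega_0$ when $M=L/10$. With $s=\sin(k/2)$, we have $\Omega_0'=\cos(k/2)(1-s^2/3)^{-3/2}$. Since $(1-s^2/3)^3-(1-s^2)=s^4/3-s^6/27$,

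$$\Omega_0=k-\frac{k^5}{480}+O(k^7),\qquad 1-\Omega_0'(k)\ge ck^4\quad(|k|\le2\pi).\tag{2}$$

We introduce an amplitude parameter $\epsilon$, an inverse width $\delta$ and a tuning error $\nu$ by

$$\epsilon=\delta^4/480,\qquad M/L=1/10+\nu\delta^2 .$$

Fix $\rho\ge1$, which will be the leading-order amplitude ratio in a collision. All theorems hold for $0<\epsilon\le\epsilon_0$ and $|\nu|\le\nu_0$. The positive constants $\epsilon_0,\nu_0,\eta_0,c,K$ depend only on $\rho$ and the capacitance law.

*Fifth-order KdV equation.* The equation $u_T+(u^2)_x-u_{xxxxx}=0$ has solitary waves $Q_\sigma(x-\sigma T)$, where

$$Q_\sigma(x)=\sigma Q(\sigma^{1/4}x),\qquad Q''''+Q=Q^2.\tag{3}$$

We take for $Q$ a ground state, that is, a minimizer of $(\int w''^2+w^2)^3/(\int w^3)^2$. We choose it with a nonnegative, even Fourier transform that is nonincreasing in $|k|$.

**Proposition.** *Let $\sigma\ge1$ and $0<a\le1/8$. In $L^2(e^{2ax}dx)$, the only spectrum of $\mathcal A_\sigma=\partial_x(\partial_x^4+\sigma-2Q_\sigma)$ in $\operatorname{Re}\lambda\ge0$ is the eigenvalue $0$. Its generalized eigenspace is spanned by $Q_\sigma'$ and $\partial_\sigma Q_\sigma$. On the complementary spectral subspace, $e^{T\mathcal A_\sigma}$ decays exponentially.*

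*Solitary wave: profile and velocity.* The continuum profile continues to an exact lattice wave, with no radiating tail.

**Theorem 1.** *For $3/4\le\sigma\le\rho+1$, Eq. (1) has a solution $(U,I)=W_\sigma(n-vt)$ with $v=v_M(1+\sigma\epsilon)$, depending smoothly on $\sigma$. Its voltage profile satisfies*

$$|bU(s)-2\epsilon Q_\sigma(\delta s)|\le K\epsilon(\delta^2+|\nu|)e^{-\delta|s|/2}.$$

*In terms of the peak voltage $U_{\rm m}$,*

$$\frac v{v_M}-1=\gamma\,bU_{\rm m}\,[1+O(\delta^2+|\nu|)],\qquad \frac{11}{30}<\gamma=\frac1{2Q(0)}\le\frac{11}{28}.\tag{4}$$

This justifies the width law $U_{\rm m}^{-1/4}$ and the linear velocity law observed in Ref. [3]. The theoretical slope $2/5$ used there is, however, slightly too large.

*Stability.* A perturbed wave adjusts its speed and position, and leaves the rest of the disturbance behind.

**Theorem 2.** *Suppose that $\|(U,I)(0)-W_1\|_E\le\eta\|W_1\|_E$ with $\eta\le\eta_0$. Then there is a position $x(t)$ such that*

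$$\sup_{t\ge0}\|(U,I)(t)-W_1(\cdot-x(t))\|_E\le K\eta\|W_1\|_E .$$

*Moreover, $x(t)/t\to v_M(1+\sigma_\infty\epsilon)$ with $|\sigma_\infty-1|\le K\eta$. For every $R$, the energy norm of $(U,I)(t)-W_{\sigma_\infty}(\cdot-x(t))$ over the cells $n\ge x(t)-R$ tends to zero.*

The perturbation need not be slowly varying, exponentially localized or unidirectional. Also, $\eta_0$ is independent of the amplitude. By comparison, the relative radius in the KdV-regime theorem of Ref. [6] shrinks as the fourth root of the amplitude.

*Soliton collisions.* Reflecting the line gives left-moving waves. We superpose waves by adding their charges and currents.

**Theorem 3.** *Take as initial state a right-moving $W_1$ and a left-moving $W_\rho$, approaching each other from a distance of at least $8\delta^{-1}\ln(1/\epsilon)$ cells. For all $t\ge0$, the solution stays within $K\epsilon\|W_1\|_E$ of a superposition of translates of these waves. Each outgoing pulse converges to an exact solitary wave in the sense of Theorem 2, reflected for the left-moving one. The final parameters satisfy*

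$$|\sigma^+_\infty-1|+|\sigma^-_\infty-\rho|\le K\epsilon^2 .$$

The radiated energy fraction and the relative amplitude changes are therefore $O((bU_{\rm m})^2)$. This bounds the collision losses separately from the resistive ones.

*Conclusion.* The tuned line has exact KdV5 solitary waves that withstand finite-energy perturbations and head-on collisions for all time. The results concern an infinite line without resistance. We have not computed $\epsilon_0$, so we do not claim that they cover the amplitudes used in Ref. [3]. Overtaking collisions and lower bounds on the emitted radiation are not treated.

## Appendix

*Ground state.*— In the first four parts, $\|\cdot\|$ is the norm of $L^2(\mathbb R)$ and $\hat w(k)=\int we^{-ikx}dx$.

Maximize $\int w^3$ subject to $\|w''\|^2+\|w\|^2\le1$. By Riesz's inequality, we may replace $\hat w$ by the symmetric decreasing rearrangement of $|\hat w|$, as in Ref. [13]. A maximizing sequence then satisfies $\hat w\le K\min(|k|^{-1/2},|k|^{-5/2})\in L^{3/2}$. Helly's theorem, dominated convergence and the Hausdorff–Young inequality give a subsequence converging in $L^3$ to a maximizer. A positive multiple $Q$ solves Eq. (3). The origin is a saddle-focus of this equation, so $Q$ and its derivatives decay at every exponential rate below $1/\sqrt2$.

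Put $N=\|Q\|^2$, $\mathcal L=\partial_x^4+1-2Q$ and $S=Q+xQ'/4$. Then

$$\mathcal LQ'=0,\qquad \mathcal LS=-Q,\qquad \langle Q,S\rangle=7N/8 .$$

The second variation gives $\mathcal L\ge0$ on $\{Q^2\}^\perp$, in particular on odd functions. Thus $\mathcal L$ has at most one negative direction. Since $\langle\mathcal LS,S\rangle<0$, it follows that $\mathcal L\ge0$ on $Q^\perp$.

Equation (3) has the first integral

$$Q'Q'''-\tfrac12Q''^2+\tfrac12Q^2-\tfrac13Q^3=0.\tag{A1}$$

Integrating it, and testing Eq. (3) against $1$ and $Q$, gives $\int Q=N$, $\|Q''\|^2=N/11$ and $\int Q^3=12N/11$. The last number is also the minimum of the ground-state quotient. The trial function $e^{-x^2/\sqrt{33}}$ therefore gives

$$N\le\tfrac32\left(\tfrac{12}{11}\right)^2\left(\pi\sqrt{33}/2\right)^{1/2}<5.37 .$$

The Cauchy–Schwarz inequality for the positive measure $-k(\hat Q^2)'dk$ reads $(3\|Q'\|^2)^2\le5N\|Q''\|^2$. Hence $\|Q'\|^2\le0.225N$.

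Next, $(\partial_x^4+1)(xQ)=xQ^2+4Q'''$ implies

$$\|(xQ)''\|^2+\|xQ\|^2=\textstyle\int x^2Q^3+6\|Q'\|^2 .$$

As $xQ$ is odd, the left side is at least $2\int x^2Q^3$. It is therefore at most $12\|Q'\|^2$. Also $\langle(xQ)'',Q'\rangle=\frac32\|Q'\|^2$, so $\|(xQ)''\|^2\ge\frac94\|Q'\|^2$. Thus

$$N_2:=\|xQ\|^2\le\tfrac{39}4\|Q'\|^2\le2.2N<11.82.\tag{A2}$$

Let $h=(xQ)'$. Since $\hat h=-k\hat Q'\ge0$, we can write $h(x)=\int\cos(kx)\,d\mu(k)$ with $\mu\ge0$. Set $q=Q(0)$ and $g=-Q''(0)>0$. Equation (A1) gives $g^2=q^2(1-2q/3)$, and Eq. (3) gives the moments

$$\mu_0=q,\qquad\mu_2=3g,\qquad\mu_4=5q(q-1),\qquad\mu_6=7(2q-1)g .$$

The inequalities $\mu_2^2\le\mu_0\mu_4$ and $\mu_4^2\le\mu_2\mu_6$ become $11q\ge14$ and $53(q-1)^2\le7$. Therefore

$$\tfrac{14}{11}\le q<\tfrac{15}{11},\qquad 0.411<g<0.5.\tag{A3}$$

This proves the bounds on $\gamma$ in Eq. (4).

*A pointwise bound.*— We show that

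$$2h(x)-1\le1.73\,(1-x^2/2.25)_+ .\tag{A4}$$

The function $\cos(t/2)/(1-t^2/\pi^2)$ is the Fourier transform of the probability density $\frac\pi2\cos\pi s$ on $|s|\le\frac12$. Its modulus is thus at most one, so $\cos t\le1-4t^2/\pi^2+2t^4/\pi^4$. With Eq. (A3), this gives

$$h(x)\le1.364-0.499x^2+0.051x^4 .$$

The right side is convex in $x^2$, and is below $1/2$ at $x=1.5$ and $x=2.7$. This proves Eq. (A4) for $|x|\le2.7$.

For $x\ge2.7$ we use $Q=G*Q^2$. With $\tau=|t|/\sqrt2$,

$$G(t)=\frac{e^{-\tau}(\cos\tau+\sin\tau)}{2\sqrt2},\qquad G'(t)=-\tfrac12\operatorname{sgn}(t)\,e^{-\tau}\sin\tau .$$

Then $h(x)=\int H\,Q(y)^2dy$, where $H=G(t)+xG'(t)$ and $t=x-y$.

Because $\hat Q\ge0$, we have $Q(y)\ge q-gy^2/2\ge1.27-y^2/4$. Hence $\int_{-2}^2y^2Q^2>2.75$, and Eq. (A2) gives $\int_2^\infty y^2Q^2<4.6$. We distinguish three ranges of $t$.

(i) For $t\le0$, use $G\le0.354$ and $|G'|\le0.354\min(|t|,0.46)$. The resulting bound on $H/y^2$ is largest at $|t|=0.46$, so

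$$\frac H{y^2}\le\frac{0.354(1+0.46x)}{(x+0.46)^2}\le\frac{0.215}x .$$

The last inequality holds at $x=2.7$, and $x(1+0.46x)/(x+0.46)^2$ decreases beyond that point.

(ii) For $0<t\le\pi\sqrt2$, positivity of $H$ requires $\tau<\pi/2$ and $\tan\tau<1/(\sqrt2x-1)$, hence $t<0.51$. In that case $y>2$ and $H\le0.354\le0.215y^2/x$. Ranges (i) and (ii) together contribute less than $4.6\times0.215/x<1/x$.

(iii) For $t>\pi\sqrt2$, we have

$$G\le0.354e^{-2\pi}<0.001,\qquad G'\le0.354e^{-5\pi/4}<0.007,\qquad tG'\le\frac{(\pi+1)e^{-\pi-1}}{\sqrt2}<0.05 .$$

The last bound uses $\tau|\sin\tau|\le(\pi+1)(\tau-\pi)$. Thus $H\le0.001+0.007x$, and also $H\le0.051+0.007y_+$. Moreover $\int y_+Q^2\le\frac12\sqrt{NN_2}<4$.

Altogether,

$$h(x)\le1/x+\min\{5.37(0.001+0.007x),\ 0.31\}.$$

The first alternative gives a convex bound that is below $0.48$ at $x=2.7$ and $x=6$. The second gives a bound below $0.48$ for $x\ge6$. This proves Eq. (A4).

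*Virial inequality.*— We claim that every $w\in H^2$ orthogonal to $Q'$ and $S$ satisfies

$$B(w):=\int5|w''|^2+(1-2h)|w|^2\ \ge\ \tfrac12\|w''\|^2.\tag{A5}$$

Put $A_1=\hat Q/N$ and $A_2=-kA_1'/3\ge0$, so that $\hat S=\frac34N(A_1+A_2)$. We have $(1+k^4)\hat Q=\widehat{Q^2}$. The right side lies between $N-N_2k^2/2$ and $N$, and its derivative is bounded by $N_2|k|$. With $\vartheta=k^2/(1+k^4)\le1/2$, Eq. (A2) gives

$$0\le1-A_1\le\frac{k^4+1.1k^2}{1+k^4}\le1.4k^2,\qquad A_2\le\frac{4\vartheta^2+2.2\vartheta}3\le1.4\vartheta .$$

Since also $A_1\ge0$, both $|1-A_1|$ and $|1-A_1-A_2|$ are at most $\min(1,1.4k^2)$. By the orthogonality conditions,

$$w(0)=\frac1{2\pi}\int(1-A_1-A_2)\hat w\,dk,\qquad w'(0)=\frac1{2\pi}\int ik(1-A_1)\hat w\,dk .$$

The Cauchy–Schwarz inequality then yields

$$|w(0)|^2,\ |w'(0)|^2\le\frac4{3\pi}1.4^{3/2}\|w''\|^2\le0.71\|w''\|^2 .$$

Both $B$ and the constraints split by parity, so we may take $w$ even or odd. Then $|w(x)-w(0)-xw'(0)|^2\le|x|^3\|w''\|^2/6$. Using $(\alpha+\beta)^2\le\frac32\alpha^2+3\beta^2$, we obtain

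$$|w(x)|^2\le(1.07x^{2p}+|x|^3/2)\|w''\|^2,$$

with $p=0$ for even $w$ and $p=1$ for odd $w$. The integrals of $1$, $x^2$ and $|x|^3$ against $(1-x^2/2.25)_+$ are $2$, $0.9$ and $27/32$. By Eq. (A4),

$$\int(2h-1)|w|^2\le1.73\,(2.14+0.43)\|w''\|^2\le4.5\|w''\|^2,$$

which is Eq. (A5).

*Proof of the Proposition.*— We use the weighted-space framework of Pego and Weinstein [8] and, following Martel [14], a virial identity for the dual variable. By scaling, take $\sigma=1$. For $\zeta=ik-s$ with $0<s\le a$,

$$\operatorname{Re}(\zeta^5+\zeta)=-s[5(k^2-s^2)^2+1-4s^4]<0.\tag{A6}$$

The free semigroup therefore decays exponentially and gains one derivative at the cost $KT^{-1/4}$. By Duhamel's formula and the decay of $Q$, it differs from $e^{T\mathcal A_1}$ by a compact operator. For such a quasi-compact semigroup, the spectrum of the generator in $\operatorname{Re}\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and the complementary part decays exponentially [15]. It remains to find these eigenvalues.

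Let $(\mathcal Lz)'=\lambda z$ with $\operatorname{Re}\lambda\ge0$. The weight forces exponential decay at $+\infty$. At $-\infty$, the term $(Qz)'$ decays exponentially. Up to a decaying remainder, $z$ is thus a combination of free modes with $\zeta^5+\zeta=\lambda$ and $\operatorname{Re}\zeta\ge-a$. By Eq. (A6), these modes have $\operatorname{Re}\zeta\ge0$.

A nondecaying mode $\beta e^{ikx}$ can occur only for $\lambda=i\omega$, with $k$ the unique real root of $k^5+k=\omega$. In that case the quantity

$$\tfrac12|\mathcal Lz|^2+\omega\operatorname{Im}(z\bar z'''-z'\bar z'')$$

is independent of $x$. Its limits are $0$ at $+\infty$ and $\frac12|\beta|^2(1+k^4)(1+5k^4)$ at $-\infty$, so $\beta=0$. Every eigenfunction therefore decays exponentially at both ends. Pairing the equation with $Q$ gives $\lambda\langle z,Q\rangle=0$.

If $\operatorname{Re}\lambda>0$, pairing with $\mathcal Lz$ gives $\langle\mathcal Lz,z\rangle=0$. Since $\mathcal L\ge0$ on $Q^\perp$, $\mathcal Lz$ is a multiple of $Q$. Then $z$ is a multiple of $Q'$, which forces $z=0$.

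For imaginary $\lambda$, consider any exponentially decaying solution of $\mathcal Lw'=i\omega w$. Multiplying by $-2x\bar w$, integrating and taking real parts gives $B(w)=0$. By Eq. (A5), $w$ vanishes if it is orthogonal to $Q'$ and $S$.

If $\omega\ne0$, this applies to $w=\mathcal Lz$, because $\langle w,S\rangle=-\langle z,Q\rangle=0$. Hence $z=0$.

If $\omega=0$, then $\mathcal Lz=0$. Pairing with $S$ and with $1$ gives $\int z=2\int Qz=0$. The primitive $w$ of $z$ therefore decays and is orthogonal to $Q'$. Subtracting a multiple of $Q$ makes it orthogonal to $S$, hence zero. Thus $\ker\mathcal L=\operatorname{span}Q'$.

Finally, $\mathcal A_1S=-Q'$. This Jordan chain stops at $S$, since the range of $\mathcal A_1$ is orthogonal to $Q$ while $\langle S,Q\rangle\neq0$. ∎

*Proof of Theorem 1.*— Set $X=\delta n$ and $T=\delta\epsilon v_Mt$. We combine charges and currents into one field on $\frac\delta2\mathbb Z$:

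$$2\epsilon u(\delta n)=\frac b{C_0}\int_0^{U_n}C(U)\,dU,\qquad 2\epsilon u(\delta n-\tfrac\delta2)=b\sqrt{\frac{L+2M}{C_0}}\,(\ell^{1/2}I)_n .$$

Here $\ell^{1/2}$ acts as a Fourier multiplier. From now on $\langle u,w\rangle=\frac\delta2\sum uw$, and $\|\cdot\|$ and $\|\cdot\|_1$ are the corresponding $\ell^2$ and $\ell^1$ norms.

Let $\chi=2$ on capacitor sites and $\chi=0$ on inductor sites. Define $f(u)=u^2+O(\epsilon u^3)$ by $bU=2\epsilon[u+2\epsilon f(u)]$. Equation (1) becomes

$$u_T=\epsilon^{-1}JE'(u),\qquad E'(u)=u+\epsilon\chi f(u).\tag{A7}$$

The operator $J$ is the skew convolution with symbol $\hat J(\kappa)=-i\Omega(\delta\kappa)/\delta$. The conserved energy $E$ has density $e(u)=u^2/2+\epsilon\chi\int_0^uf$.

On bounded sets, $\epsilon\|u\|_\infty=O(\delta^{7/2})$. Hence $f''$ is bounded, $E''=1+o(1)$, and solutions are global. Relative distances in $\|\cdot\|$ and $\|\cdot\|_E$ are uniformly equivalent.

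Seek a wave of speed $\epsilon^{-1}+\sigma$, with profile $r$ on capacitor sites and $p$ on inductor sites. With the multiplier $m=\Omega(\delta\kappa)/(\delta\kappa)$, it suffices to solve

$$r=\mathcal Gf(r),\qquad p=\frac{m[r+2\epsilon f(r)]}{1+\sigma\epsilon},\qquad \mathcal G=\frac{2\epsilon m^2}{(1+\sigma\epsilon)^2-m^2}.$$

As in Ref. [4], we compare multipliers in a strip, here $|\operatorname{Im}\kappa|\le1/2$. In this strip $|\sigma+\kappa^4|\ge c(1+|\kappa|)^4$. For $|\delta\kappa|$ below a small fixed constant, Eq. (2) gives

$$\mathcal G^{-1}=\sigma+\kappa^4+O\big(\delta^2(1+|\kappa|)^6+|\nu|(1+|\kappa|)^2\big).$$

Elsewhere $|m|\le1-c$, and both $\mathcal G$ and $(\sigma+\kappa^4)^{-1}$ are $O(\delta^4)$. So $\mathcal G-(\sigma+\kappa^4)^{-1}=O(\delta^2+|\nu|)$ throughout the strip, and likewise for its $\sigma$-derivatives.

Work in the Banach algebra of even $r$ with $\cosh(X/2)\,r\in H^6(\mathbb R)$. The operator $1-2(\sigma+\partial^4)^{-1}Q_\sigma$ is the identity plus a compact operator. It is injective because $\ker\mathcal L$ is odd, so it is invertible. The implicit function theorem gives $r,p=Q_\sigma+O(\delta^2+|\nu|)$ in this space, together with two $\sigma$-derivatives. Since $\max Q=Q(0)$, Theorem 1 follows. ∎

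Write $\phi=\phi_{\sigma,\xi}$ for the wave centered at $\xi$. It solves Eq. (A7) when $\dot\xi=\epsilon^{-1}+\sigma$. It and its first two derivatives in $(\sigma,\xi)$ are $O(e^{-|X-\xi|/2})$. Its energy $E_\sigma$ is conserved, hence independent of $\xi$, and

$$dE_\sigma/d\sigma=\tfrac78N\sigma^{3/4}+o(1)\ge c.\tag{A8}$$

*Two lattice estimates.*— For a wave centered at $\xi(T)$, define

$$\|z\|_a=\|e^{a(X-\xi)}z\|,\qquad\|z\|_{\rm loc}=\|e^{-a|X-\xi|}z\| .$$

Let $\tilde z(\kappa)=\frac\delta2\sum z(X)e^{-i(\kappa+ia)(X-\xi)}$ for $|\kappa|\le2\pi/\delta$, and $\tilde z=0$ otherwise. This is an isometry from the norm $\|\cdot\|_a$ into $L^2(d\kappa/2\pi)$. The free flow multiplies $\tilde z$ by $e^{T\lambda_\sigma}$, where

$$\lambda_\sigma=i\sigma(\kappa+ia)+480i\delta^{-5}\,\Theta\big(\delta(\kappa+ia)\big),\qquad\Theta(k)=k-\Omega(k).$$

Use $\operatorname{Im}\Theta(k+is)=s\Theta'(k)-s^3\Theta'''(k)/6+O(s^5)$ and Eq. (2). The tuning error adds to $\Theta$ an odd analytic term $O(\nu\delta^2k^3)$. We find

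$$-a^{-1}\operatorname{Re}\lambda_\sigma\ge\sigma+c\kappa^4-K(a^2+|\nu|)(1+\kappa^2).$$

Fix $a\le1/8$ small. Then, for $\sigma\ge1/2$,

$$\operatorname{Re}\lambda_\sigma\le-c(1+\kappa^4).\tag{A9}$$

Since $|\hat J(\kappa+ia)|\le K(1+|\kappa|)$, it follows that

$$\|\hat Je^{T\lambda_\sigma}\|_{L^\infty}\le KT^{-1/4},\qquad\|\hat Je^{T\lambda_\sigma}\|_{L^2}\le KT^{-3/8}.\tag{A10}$$

**Lemma 1.** *There is $T_*\ge8$ with the following property. Let $\sigma$ be close to $1$ or $\rho$, and let $z_T=J[\epsilon^{-1}+\chi f'(\phi)]z$. Then there are $\alpha,\beta$ with $|\alpha|+|\beta|\le K\|z(0)\|_a$ such that, at time $T_*$,*

$$\|z-\alpha\partial_\xi\phi-\beta\partial_\sigma\phi\|_a\le\tfrac18\|z(0)\|_a .$$

*Proof.* Let $\sigma_0\in\{1,\rho\}$. By the Proposition, $e^{T_*\mathcal A_{\sigma_0}}$ has the corresponding property with constant $1/16$ when $T_*$ is large. Let $(\delta,\nu,\sigma)\to(0,0,\sigma_0)$. All the following limits are uniform in $\xi$.

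The transforms of $\partial_\xi\phi$ and $\partial_\sigma\phi$, and their squared norms, are convergent Riemann sums. They therefore tend in $L^2$ to the transforms of $-Q_{\sigma_0}'$ and $\partial_\sigma Q_{\sigma_0}$. It suffices to show that the propagator of $\tilde z$ converges in operator norm.

Expand it in a Duhamel series in the potential $\chi f'(\phi)$. This potential is a uniformly bounded operator. Its Fourier kernel is a Riemann sum that tends to the kernel of $2Q_{\sigma_0}$, uniformly on bounded sets of frequencies.

In each term, every potential stands between two multipliers of the form $e^{s\lambda_\sigma}$ or $\hat Je^{s\lambda_\sigma}$. For fixed $s>0$ these converge locally uniformly, and by Eq. (A9) they are uniformly small at large $|\kappa|$. Each integrand thus converges in operator norm. The first bound in Eq. (A10) gives dominated convergence of the time integrals and of the series. ∎

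**Lemma 2.** *Let $y$ solve Eq. (A7) with $\|y(0)\|$ below a small constant. Put $\Psi(T,\xi)=\langle1+\tanh a(X-\xi),\,e(y(T))\rangle$. Then $\Psi$ is nonincreasing along every line of slope $\dot\xi=c_*:=\epsilon^{-1}+1/2$.*

*Proof.* Take $\xi=0$ at the instant considered, and set $F=\operatorname{sech}(aX)E'(y)$. We have

$$\tanh aX-\tanh aX'=\sinh a(X-X')\operatorname{sech}aX\operatorname{sech}aX' .$$

As $J$ is skew, the flux term in $d\Psi/dT$ is therefore the quadratic form in $F$ with symbol $\operatorname{Re}\hat J(\kappa+ia)/(2\epsilon)$. Also $e(y)=\frac12E'(y)^2[1+O(\epsilon|y|)]$. Hence

$$\frac{d\Psi}{dT}\le\frac1{4\pi}\int\operatorname{Re}\lambda_{1/2}\,|\hat F|^2d\kappa+K\|y\|\,\|F\|\,\|F\|_\infty .$$

Since $\|F\|\,\|F\|_\infty\le K\int(1+\kappa^4)|\hat F|^2d\kappa$, Eq. (A9) makes the right side nonpositive. ∎

*Proof of Theorem 2.*— For a curve $\Phi(T)$, put

$$w=u-\Phi,\qquad\mathcal E[\Phi]=E(\Phi)+\langle E'(\Phi),w\rangle,\qquad\mathcal R=\Phi_T-\epsilon^{-1}JE'(\Phi).$$

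Taylor's formula and the skewness of $J$ give

$$E(u)-\mathcal E[\Phi]=\left(\tfrac12+o(1)\right)\|w\|^2,\tag{A11}$$

$$\frac{d\mathcal E}{dT}=-\big\langle\epsilon\Phi_T,\ \chi[f(u)-f(\Phi)-f'(\Phi)w]\big\rangle+\langle\mathcal R,\ E'(u)-E'(\Phi)\rangle.\tag{A12}$$

For an exact wave $\Phi=\phi$, this yields $|d\mathcal E/dT|\le K\|w\|_{\rm loc}^2$.

Following Refs. [5,16], let $y$ be the solution of Eq. (A7) whose initial value is the perturbation $w(0)$. Set $z=u-\phi-y$, so that $z(0)=0$ and $\|y\|\le K\eta$. On each interval $[T_j,T_{j+1}]$, with $T_j=jT_*$, we take $\phi$ to be an exact wave with parameter $\sigma_j$ and initial center $\xi_j$. Define

$$Z_j=\|z(T_j)\|_a,\qquad Y_j=\sup_{[T_j,T_{j+1}]}\|y\|_{\rm loc}.$$

Fix a small $\theta$ and take $\eta\ll\theta$. Assume inductively that $\|w(T_i)\|$, $Z_i$ and $|\sigma_i-1|$ are at most $\theta$ for $i\le j$. The constants below are independent of $\theta$ and $j$.

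**Step 1: contraction.** Equations (A11) and (A12) and Gronwall's inequality give $\|w\|\le K\theta$ on the $j$th interval. There,

$$z_T=J[\epsilon^{-1}z+\chi f'(\phi)z+P],\qquad|P|\le K\big[|\phi||y|+(|y|+|z|)|z|\big].$$

Read as a linear equation for $z$ with bounded coefficients and a localized source, this shows that $\|z\|_a$ stays finite. Moreover,

$$\|e^{a(X-\xi)}P\|_1\le K(Y_j+\theta\|z\|_a).\tag{A13}$$

Duhamel's formula and Eq. (A10) give $\|z\|_a\le K(Z_j+Y_j)$ on the interval. They also show that $z$ differs from the linear evolution of $z(T_j)$ by at most $K(\theta Z_j+Y_j)$.

At time $T_{j+1}$, shift $(\xi,\sigma)$ by the pair $(\alpha,\beta)=O(Z_j)$ of Lemma 1. The Taylor error is $O(Z_j^2)$, and the weight changes by a factor of at most two. For small $\theta$,

$$Z_{j+1}\le\tfrac12Z_j+KY_j.\tag{A14}$$

**Step 2: summability.** For $T\in[T_j,T_{j+1}]$, put $\xi'=\xi_j+c_*(T-T_j)$ and $\xi''=\xi_{j+1}-c_*(T_{j+1}-T)$. Both points are within a bounded distance of the wave center, and $\xi''-\xi'=(\sigma_j-\frac12)T_*+\alpha\ge1$. By Lemma 2,

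$$\Psi(T_j,\xi_j)-\Psi(T_{j+1},\xi_{j+1})\ge\Psi(T,\xi')-\Psi(T,\xi'')\ge c\|y(T)\|^2_{\rm loc}.$$

Summing and using Eq. (A14), we obtain

$$\sum_{i\le j}Y_i^2+\sum_{i\le j+1}Z_i^2\le K\eta^2.\tag{A15}$$

**Step 3: closing the induction.** The derivative of $\mathcal E[\phi]$ with respect to either wave parameter is $\langle E''(\phi)\partial\phi,u-\phi\rangle=O(\|u-\phi\|_{\rm loc})$. Together with Eq. (A12), this bounds the variation of $\mathcal E$ over step $i$, shift included, by $K(Z_i^2+Y_i^2)$. Its total variation is thus at most $K\eta^2$.

Energy conservation and Eq. (A11) now give $\|w\|\le K\eta$. Hence $|E_{\sigma_{j+1}}-E_1|\le K\eta$, and Eq. (A8) gives $|\sigma_{j+1}-1|\le K\eta$. The induction closes for small $\eta_0$, which proves the uniform bound.

**Step 4: convergence.** By Eq. (A15), $Z_j$ and $Y_j$ tend to zero and $\mathcal E$ has a limit. As $\mathcal E-E_{\sigma_j}=O(Z_j+Y_j)$, the sequence $\sigma_j$ converges to some $\sigma_\infty$. The shifts tend to zero, which gives the asymptotic speed.

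On $X\ge\xi-R$, the norm of $z$ tends to zero because $\|z\|_a$ does. For $y$, apply Lemma 2 on a line that starts so far to the right that $\Psi$ is arbitrarily small. The wave eventually outruns that line, so the norm of $y$ on $X\ge\xi-R$ also tends to zero. ∎

*Proof of Theorem 3.*— Let $\phi^\pm$ be the exact incoming waves, with capacitor profiles $r_\pm$, and put $\Phi=\phi^++\phi^-$. Choose the time origin so that their signed separation is $d=(2\epsilon^{-1}+1+\rho)T$. Initially $e^{-|d|/4}\le\epsilon^2$.

**During the collision.** The residual is $\mathcal R=J\chi[f(\phi^+)+f(\phi^-)-f(\Phi)]$. Since $J$ is a difference quotient composed with a uniformly bounded operator, $\|\mathcal R\|\le Ke^{-|d|/4}$. For $T\le1$, Eqs. (A11) and (A12) give

$$\|w(T)\|\le K\int_{-\infty}^Te^{K(T-s)}e^{-|s|/(2\epsilon)}ds\le K\epsilon\,e^{\min(T,0)}.\tag{A16}$$

Now apply Eq. (A12) to $\phi^+$ alone, with $u-\phi^+=\phi^-+w$:

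$$\frac{d}{dT}\mathcal E[\phi^+]=\int r_+'(X)\,r_-(X+d)^2dX+O\big(\epsilon e^{-|d|/4}+\|w\|^2\big).$$

Here Poisson summation has replaced the lattice sum by an integral, with error $O(\delta^4e^{-|d|/4})$.

The first term integrates to zero over $d\in\mathbb R$, because $\int r_+'=0$. The values of $d$ not reached between the initial time and $T=1$ contribute $O(\epsilon^2)$ to the time integral. So does the error term, by Eq. (A16). Initially $\mathcal E[\phi^+]=E_1+O(\epsilon^2)$, and the same argument applies to $\phi^-$. Therefore, at $T=1$,

$$\mathcal E[\phi^+]=E_1+O(\epsilon^2),\qquad\mathcal E[\phi^-]=E_\rho+O(\epsilon^2).\tag{A17}$$

**After the collision.** From $T=1$, run Steps 1–4 for both waves at once, with $T_j=1+jT_*$, $y(1)=w(1)$ and $\eta=K\epsilon$. Use $z^\pm=u-\phi^\pm-y$, and the reflected weights for the left-moving wave.

Under the induction hypothesis, $d\ge T/\epsilon$. The residual, the overlaps of the two waves, and the norm of each wave in the weight of the other are then $O(\iota_j)$, where $\iota_j=e^{-aT_j/\epsilon}$. In particular $Z_0^\pm=O(\iota_0)$, and $\sum\iota_j^2\le K\eta^2$. Two estimates need adjusting.

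First, $z^+=\phi^-+(w-y)$ is no longer small in $\|\cdot\|$. However,

$$\|e^{a(X-\xi^+)}(z^+)^2\|_1\le\|w-y\|\,\|z^+\|_a+\|z^+\|\,\|\phi^-\|_a\le K\theta\|z^+\|_a+K\iota_j,$$

and similarly for $z^-$. Equations (A13)–(A15) thus hold for each wave with $Y_j+\iota_j$ in place of $Y_j$. Each $\mathcal E[\phi^\pm]$ has total variation at most $K\eta^2$.

Second, $\mathcal E[\Phi]=\mathcal E[\phi^+]+\mathcal E[\phi^-]+O(\iota_j)$, so Eq. (A11) again gives $\|w\|\le K\eta$. Each speed is controlled separately by

$$|\mathcal E[\phi^\pm]-E_{\sigma^\pm}|\le K(\|z^\pm\|_a+\|y\|_{\rm loc}).$$

The induction closes, and Step 4 applies to each wave. Finally, $E_{\sigma_\infty^\pm}$ is the limit of $\mathcal E[\phi^\pm]$, which differs from its value in Eq. (A17) by $O(\epsilon^2)$. Equation (A8) completes the proof. ∎
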